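\documentclass[reqno,10pt]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Apw}{\mathcal{A}^{\rm pw}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}

\title[Jump energies for layered composites]{Jump energies and critical regularization for layered composites in finite crystal plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We homogenize a planar composite of rigid layers and single-slip layers of period $\eps$. The dissipation grows linearly, and the gradient of the lattice rotation is penalized in $L^p$ with a weight $\delta_\eps$. Davoli, Ferreira and Kreisbeck found the $\Gamma$-limit for $p>2$ and a fixed positive weight. We show that their limit persists for all $p\geq1$ as long as $\delta_\eps\gg\eps^{p-1}$. At the critical scale $\eps^{p-1}$, which includes $p=1$ with a fixed weight, the body can break, and the energy of a break is given by a length and curvature problem for plane curves. For $\eps^{2p-1}\ll\delta_\eps\ll\eps^{p-1}$ we obtain a closed formula, and the exponent $2p-1$ is optimal. The unregularized energies converge to a different limit, which we also compute. For arbitrary weights, all $\Gamma$-limits have the same form and differ only in their jump density.
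\end{abstract}

\maketitle

\section{Introduction}

A soft crystal reinforced by thin rigid sheets has few ways to deform. If its slip direction is parallel to the sheets, these can glide over each other like a deck of cards. In the absence of hardening, a finite amount of slip may moreover concentrate in a single soft layer, and the two parts of the body may then separate or turn against each other. The purpose of this paper is to compute the energy of such a break.

The variational theory of these composites goes back to Christowiak and Kreisbeck \cite{ChK17}, who treated linear hardening. Stiff elastic layers, evolution problems and two slip systems were studied in \cite{ChK18}, \cite{DaK22} and \cite{IsS24}, respectively. The model without hardening, whose natural setting is $BV$, is due to Davoli, Ferreira and Kreisbeck \cite{DFK}. Their main result is the $\Gamma$-limit of the energy with a fixed $W^{1,p}$-penalization of the lattice rotation, where $p>2$. This penalization rules out breaks. Without it, they proved a lower bound and left the $\Gamma$-limit open.

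We first describe the model. Let $\Omega\subset\R^2$ be a bounded Lipschitz domain that is $x_1$-connected, so that
\[
\Omega=\{x:\ a<x_2<b,\ x_1\in I_{x_2}\},\qquad I_t=(c(t),d(t)),\qquad \ell(t):=d(t)-c(t).
\]
We call $t\in(a,b)$ a \emph{step} if $c$ or $d$ is discontinuous at $t$. Convex domains, for instance, have no steps. We set $\ell_*(t):=\min\{\ell(t-),\ell(t+)\}$, see Section~\ref{sec:geom}.

Fix $\lambda\in(0,1)$ and write $h:=\lambda\eps$. The soft layers are the sets $\Omega\cap\{i\eps<x_2<i\eps+h\}$ with $i\in\mathbb Z$, and the layers between them are rigid. With
\[
\Mcal:=\{F\in\R^{2\times2}:\det F=1,\ |Fe_1|=1\},
\]
the class $\Acal_\eps$ of admissible deformations consists of all $u\in W^{1,1}(\Omega;\R^2)$ such that $\nabla u\in\Mcal$ a.e.\ in $\Omega$ and $\nabla u\in SO(2)$ a.e.\ in the rigid layers. The constraint $\nabla u\in\Mcal$ means that
\begin{equation}\label{eq:kin}
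\partial_1u=\tau,\qquad \partial_2u=\tau^\perp+\gamma\tau,\qquad|\tau|=1,
\end{equation}
where $\gamma$ is the amount of slip. For $p\in[1,\infty)$ and $\delta_\eps\ge0$, we define on $L^1(\Omega;\R^2)$
\begin{equation}\label{eq:E}
E_\eps(u):=\int_\Omega|\gamma|\dd x+\delta_\eps\int_\Omega|\nabla\tau|^p\dd x\quad\text{if }u\in\Acal_\eps,\qquad E_\eps(u):=\infty\quad\text{otherwise}.
\end{equation}
The second term is absent if $\delta_\eps=0$. If $\delta_\eps>0$, it is infinite unless $\tau\in W^{1,p}(\Omega;\R^2)$. For $\delta_\eps=\delta$, this is the functional of \cite{DFK}, up to the constant $\delta|\Omega|$ and a normalization of the mean value. All $\Gamma$-limits are taken in $L^1$.

To describe the limit deformations, let $SE(2)$ be the group of orientation-preserving rigid motions, and let $G$ be the set of affine maps $g:\R\to\R^2$ with $|g'|=1$. For $g^\pm\in G$ we put $\tau^\pm:=(g^\pm)'$. The pair $(g^-,g^+)$ is a \emph{slide} by $T\in\R$ if $g^+=g^-(\cdot+T)$. A pair that is not a slide is a \emph{break}. Let $\Apw$ be the set of all $u\in BV(\Omega;\R^2)$ with the following two properties. First, $u(x)=\rho_{x_2}(x)$ for a map $t\mapsto\rho_t$ in $BV_{\rm loc}(a,b;SE(2))$. Second, there is a locally finite subset of $(a,b)$ such that, for $x_2$ in each of its complementary intervals,
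\begin{equation}\label{eq:par}
u(x)=Rx+\vartheta(x_2)Re_1+\psi,
\end{equation}
where the constants $R\in SO(2)$ and $\psi\in\R^2$ depend on the interval. The traces of $u$ at height $t$ are the lines $u_t^\pm:=\rho_{t\pm}(\cdot,t)\in G$, and its approximate gradient satisfies \eqref{eq:kin} with $\gamma=\vartheta'$. Given a jump density $\phi:(a,b)\times G\times G\to[0,\infty]$, we set
\[
F_\phi(u):=\int_\Omega|\gamma|\dd x+|D^cu|(\Omega)+\sum_{t:\,u_t^-\ne u_t^+}\phi(t,u_t^-,u_t^+)\quad\text{if }u\in\Apw,
\]
and $F_\phi(u):=\infty$ otherwise. Here $D^cu$ is the Cantor part of $Du$. The simplest elements of $\Apw$ are the \emph{elementary jumps}
\begin{equation}\label{eq:elem}
u(x)=g^\pm(x_1)+(x_2-t)(\tau^\pm)^\perp\quad\text{for }\pm(x_2-t)>0.
\end{equation}
Our first result reduces the homogenization problem to these maps.

\begin{theorem}[Structure of the $\Gamma$-limits]\label{thm:structure}
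Let $p\in[1,\infty)$ and $\delta_\eps\ge0$ be arbitrary. Every sequence with zero mean value and bounded energies has a subsequence that converges weakly$^*$ in $BV(\Omega;\R^2)$ to an element of $\Apw$. Every sequence $\eps\to0$ has a subsequence along which $E_\eps$ $\Gamma$-converges. Each such $\Gamma$-limit equals $F_\phi$, where $\phi(t,g^-,g^+)$ is its value at the map \eqref{eq:elem}.
\end{theorem}

The main task is to find $\phi$. One may view a soft layer as the history of an inextensible string $u(\cdot,x_2)$ that moves from $g^-$ to $g^+$ in the short time $h$. By \eqref{eq:kin}, the string can move quickly only along itself, like a train on its rails. This suggests the following definition.

Let $I=(c,d)$ and $\ell=d-c$. A \emph{track} from $g^-$ to $g^+$ is a pair $(X,T)$, consisting of a smooth unit-speed curve $X:\R\to\R^2$ and a number $T\in\R$, such that $X=g^-$ and $X(\cdot+T)=g^+$ on $I$, and such that $X''$ vanishes outside the gap between $I$ and $I+T$. Straight tracks produce the slides, and curved tracks have $|T|>\ell$. For $\beta\in[0,\infty)$, let
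\begin{equation}\label{eq:Phi}
\Phi_I^\beta(g^-,g^+):=\inf\sum_{j=1}^n\Big(\ell|T_j|+\beta N_\ell(X_j'')^p\Big),\qquad
N_\ell(\kappa):=\int_\R\|\kappa\|_{L^p(\sigma,\sigma+\ell)}\dd\sigma.
\end{equation}
The infimum runs over all finite chains $g^-=g_0,\dots,g_n=g^+$ and all tracks $(X_j,T_j)$ from $g_{j-1}$ to $g_j$.

\begin{theorem}[$\Gamma$-convergence of the regularized energies]\label{thm:main}
Let $p\in[1,\infty)$ and $\delta_\eps>0$, and suppose that $\beta:=\lim_{\eps\to0}\delta_\eps h^{1-p}\in[0,\infty]$ exists.
\begin{itemize}
\item[(i)] If $\beta=\infty$, then $E_\eps$ $\Gamma$-converges to $F_\phi$, where $\phi=\ell_*(t)|T|$ for a slide by $T$ and $\phi=\infty$ for a break. In other words, the limit is $\int_a^b\ell_*\dd|D\vartheta|$ if \eqref{eq:par} holds in all of $\Omega$ with $\vartheta\in BV_{\rm loc}(a,b)$, and it is infinite otherwise.
\item[(ii)] If $\beta<\infty$, $\delta_\eps/\eps^{2p-1}\to\infty$, and $\Omega$ has no steps, then $E_\eps$ $\Gamma$-converges to $F_\phi$ with $\phi(t,\cdot,\cdot)=\Phi^\beta_{I_t}$. This density is finite, and for $\beta=0$ its value at a break is given by
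\begin{equation}\label{eq:Phi0}
\Phi^0_I(g^-,g^+)=\ell^2+\ell\min\big\{|g^+(c)-g^-(d)|,\ |g^+(d)-g^-(c)|\big\}.
\end{equation}
\end{itemize}
\end{theorem}

For a fixed weight $\delta>0$, part (i) extends \cite[Theorem~1.4]{DFK} from $p>2$ to $p>1$. On a rectangle, the two limit functionals coincide. On general domains, the formula in \cite{DFK} needs two small adjustments, which are built into (i): the function $\vartheta$ may have unbounded variation if the slices shrink to a point, and at a step the correct weight is $\ell_*$, which can exceed $\ell$. The range $p>1$ is optimal, because $p=1$ falls under (ii) with $\beta=\delta$. A track then costs $\ell(|T|+\delta\int|X''|)$.

The proof in \cite{DFK} rests on the uniform convergence of the rotations, which comes from Morrey's embedding. We use instead the compatibility relations implied by \eqref{eq:kin}. They show that above the scale $\eps^{2p-1}$ the slip is almost constant along each slice. Without regularization the string can also fold up, and the result is different.

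\begin{theorem}[$\Gamma$-convergence without regularization]\label{thm:zero}
Let $\delta_\eps=0$ and let $\Omega$ have no steps. Then $E_\eps$ $\Gamma$-converges to $F_\phi$, where $\phi=\ell(t)|T|$ for a slide by $T$, and $\phi=\Psi_{I_t}(g^-,g^+)$ for a break, with
\begin{equation}\label{eq:Psi}
\Psi_I(g^-,g^+):=\min_{\xi^-,\xi^+\in\bar I}\int_I\Big(|y-\xi^-|+|g^+(\xi^+)-g^-(\xi^-)|+|y-\xi^+|\Big)\dd y.
\end{equation}
\end{theorem}

The lower bound in \cite[Theorem~1.2]{DFK} charges $\int_I|g^+-g^-|$ for a break, whereas $\Psi_I\ge\ell^2/2$ however small the opening is. Hence the candidate proposed there is not the $\Gamma$-limit.

As the opening of a break tends to zero, $\Psi_I\to\ell^2/2$ and $\Phi_I^0\to2\ell^2$. Our last theorem therefore shows that the extra hypotheses in Theorem~\ref{thm:main}\,(ii) cannot be dropped, and that for $p\ge2$ no positive weights reproduce the limit of Theorem~\ref{thm:zero}. A related Lavrentiev phenomenon, for thin single-slip beams with hardening, was found by Engl, Kr\"omer and Kru\v z\'ik \cite{EKK}.

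\begin{theorem}[Optimality of the assumptions]\label{thm:sharp}
Let $\phi$ be as in Theorem~\ref{thm:structure}, let $(g^-,g^+)$ be a break, and let $I_t=(c,d)$ and $\ell=d-c$, where $t$ is not a step.
\begin{itemize}
\item[(i)] If $\delta_\eps/\eps^{2p-1}\to0$, then $\phi(t,g^-,g^+)\le\frac74\ell^2+\ell|g^+(d)-g^-(d)|$.
\item[(ii)] If $p\ge2$ and $\delta_\eps>0$ for all $\eps$, then $\phi(t,g^-,g^+)\ge\ell^2$.
\end{itemize}
Moreover, if $\delta_\eps h^{1-p}$ is bounded, there is an $x_1$-connected polygon with one step on which the full family $(E_\eps)_{\eps>0}$ has no $\Gamma$-limit.
\end{theorem}

In the remaining range $0<\delta_\eps=O(\eps^{2p-1})$, we do not have a formula for $\phi$. Besides Theorems~\ref{thm:structure} and~\ref{thm:sharp}, our proofs give there the bounds $\Psi_{I_t}\le\phi\le\Phi^0_{I_t}$ for breaks away from steps.

Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:rig}, we show that a layer with little energy can only slide, and Theorem~\ref{thm:structure} is deduced in Section~\ref{sec:structure}. Sections~\ref{sec:reg}, \ref{sec:zero} and~\ref{sec:sharp} contain the proofs of Theorems~\ref{thm:main}, \ref{thm:zero} and~\ref{thm:sharp}, in this order.

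\section{Preliminaries}\label{sec:prel}

\subsection{Notation}
We write $z^\perp=(-z_2,z_1)$ and $\curl\omega=\partial_1\omega_2-\partial_2\omega_1$. Matrices carry the Frobenius norm, and $\osc$ denotes the supremum minus the infimum. We refer to \cite{AFP} for functions of bounded variation and to \cite{Dal} for $\Gamma$-convergence. The parameter $\eps$ runs through a given sequence tending to zero, and subsequences are not relabeled. The lower and upper $\Gamma$-limits along the given sequence are denoted by $E'$ and $E''$, and their values at \eqref{eq:elem} by $\phi'(t,g^-,g^+)$ and $\phi''(t,g^-,g^+)$. Like $E_\eps$, they are invariant under rigid motions of the target.

\subsection{Geometry of the domain}\label{sec:geom}
Since $\Omega$ is open, $d$ and $-c$ are lower semicontinuous. They also have one-sided limits at each $t\in(a,b)$. Indeed, if $\liminf_{r\downarrow t}d(r)<y<\limsup_{r\downarrow t}d(r)$, the line $\{x_1=y\}$ meets $\partial\Omega$ infinitely often, and this cannot happen for an interval of values $y$ because $\partial\Omega$ has finite length. The other cases are the same. Consequently, there are at most countably many steps, and $\ell_*=\ell$ away from them.

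\subsection{Rigid layers}
The rigid layers are connected. By the Liouville--Reshetnyak theorem (see \cite[Section~2]{ChK17}), each $u\in\Acal_\eps$ coincides with some $\rho^i\in SE(2)$ on the rigid layer directly below the height $i\eps$. If $I\times[i\eps,j\eps)\subset\Omega$, integrating \eqref{eq:kin} in $x_2$ gives
\begin{equation}\label{eq:basic}
\int_I|\rho^j(x_1,i\eps)-\rho^i(x_1,i\eps)|\dd x_1\le\int_{I\times(i\eps,j\eps)}(|\gamma|+2)\dd x.
\end{equation}
To \emph{cut} $u$ at $i<j$ means to replace it by $\rho^i$ for $x_2<i\eps$ and by $\rho^j$ for $x_2>j\eps$. The new map is admissible, and its energy is that of $u$ between these two heights.

For $\rho(x)=Rx+\psi$, we set $\Pi(\rho):=(Re_1,\psi\cdot Re_2)\in\R^3$. Then $\Pi(\tilde\rho)=\Pi(\rho)$ if and only if $\tilde\rho=\rho(\cdot+Te_1)$ for some $T\in\R$.

\section{Asymptotic rigidity of admissible deformations}\label{sec:rig}

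The results of this section do not use the penalization. In the first two lemmas, $I$ is a bounded open interval, $Q=I\times(0,h)$, and $u\in W^{1,1}(Q;\R^2)$ satisfies $\nabla u\in\Mcal$ a.e.\ and has traces $g^-\in G$ at the bottom and $g^+\in G$ at the top. Such a map is bounded, since $|\partial_1u|=1$.

\begin{lemma}[Area identity]\label{lem:stokes}
For $\omega\in C^\infty(\R^2;\R^2)$, we have in the sense of distributions on $I$
\[
\frac{\mathrm d}{\mathrm dx_1}\int_0^h\omega(u)\cdot\partial_2u\dd x_2=\omega(g^+)\cdot\tau^+-\omega(g^-)\cdot\tau^-+\int_0^h(\curl\omega)(u)\dd x_2.
\]
\end{lemma}

\begin{proof}
Smooth maps $v$ satisfy $\partial_1(\omega(v)\cdot\partial_2v)-\partial_2(\omega(v)\cdot\partial_1v)=(\curl\omega)(v)\det\nabla v$. Extend $u$ to $I\times\R$ by rigid motions, apply this identity to mollifications $v$ of $u$, and integrate in $x_2$. Locally, $v$ and $\partial_1v$ converge boundedly a.e., and $\partial_2v$ converges in $L^1$. At the heights $0$ and $h$, the traces of $v$ converge locally uniformly and their derivatives converge weakly$^*$. We can thus pass to the limit in every term.
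\end{proof}

\begin{lemma}[Layers with little energy]\label{lem:gap}
There are $m_0,C>0$, depending only on $|I|$, such that if $m:=\int_Q|\partial_2u|\dd x\le m_0$, then for some $T\in\R$,
\[
\sup_I\big|g^+-g^-(\cdot+T)-h(\tau^-)^\perp\big|\le Chm.
\]
\end{lemma}

\begin{proof}
We may assume that $I=(0,\ell)$ and $g^-(x_1)=(x_1,0)$. The lengths $L(x_1):=\int_0^h|\partial_2u|\dd x_2$ satisfy $\int_IL=m$ and $|u(x)-(x_1,0)|\le L(x_1)$. In particular, $\|g^+-g^-\|_{C^1(\bar I)}\le Cm$. For small $m_0$, the line $g^+$ is therefore the graph of an affine function $f$, traversed from left to right.

Let $\varphi\in C_c^\infty(\ell/3,2\ell/3)$ and $\omega(z):=(-z_2\varphi(z_1),0)$, so that $\curl\omega(z)=\varphi(z_1)$. If $m_0<\ell^2/36$, then $L<\ell/6$ on subsets of positive measure of both $(0,\ell/6)$ and $(5\ell/6,\ell)$. On the corresponding vertical segments, $\omega(u)=0$. Integrating the identity of Lemma~\ref{lem:stokes} between generic points $x'$ and $x''$ of these two subsets, we find
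\[
\int_\R f\varphi\dd y=\int_{x'}^{x''}\!\!\int_0^h\varphi(u_1)\dd x_2\dd x_1,\qquad\text{and hence}\qquad\Big|\int_\R(f-h)\varphi\dd y\Big|\le\|\varphi'\|_\infty hm.
\]
Two suitable choices of $\varphi$ show that both coefficients of $f-h$ are bounded by $Chm$. The claim follows with $T=g^+(0)\cdot e_1$.
\end{proof}

Given a rectangle $I\times J\Subset\Omega$ and $u\in\Acal_\eps$, we call an index $i$ with $i\eps\in J$ \emph{good} if $\int_{I\times(i\eps,i\eps+h)}|\partial_2u|\dd x\le m_0$, and \emph{bad} otherwise.

\begin{proposition}[Limits of admissible deformations]\label{prop:comp}
Let $u_\eps\to u$ in $L^1(\Omega;\R^2)$ with $\sup_\eps E_\eps(u_\eps)<\infty$.
\begin{itemize}
\item[(i)] For each rectangle $I\times J\Subset\Omega$, the motions $\rho^i_\eps$ with $i\eps\in J$ and the number of bad indices are bounded uniformly in $\eps$, and
\begin{equation}\label{eq:good}
\sum_{i\ {\rm good}}|\Pi(\rho_\eps^{i+1})-\Pi(\rho_\eps^i)|\le C\eps.
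\end{equation}
\item[(ii)] The limit $u$ belongs to $\Apw$.
\item[(iii)] For each $t\in(a,b)$, there are $i_\eps<t/\eps<j_\eps$ with $\eps i_\eps\to t$, $\eps j_\eps\to t$, $\rho_\eps^{i_\eps}\to\rho_{t-}$ and $\rho_\eps^{j_\eps}\to\rho_{t+}$. The maps cut at these indices converge in $L^1$ to the elementary jump with data $(t,u_t^-,u_t^+)$.
\end{itemize}
\end{proposition}

\begin{proof}
The sequence is bounded in $W^{1,1}$, so $u\in BV(\Omega;\R^2)$. We begin as in \cite[Proposition~3.1]{DFK}. The $L^1$-norm of $u_\eps-\rho_\eps^i$ on $I\times(i\eps,(i+1)\eps)$ is at most $\eps$ times the integral of $|\gamma_\eps|+2$ over this set. A rigid motion is determined by its restriction to a horizontal segment. Hence the functions $t\mapsto\rho_\eps^{\lfloor t/\eps\rfloor}$ converge in $L^1_{\rm loc}(a,b)$ to a map $\rho$ with $u(x)=\rho_{x_2}(x)$. By \eqref{eq:basic}, they are locally bounded in $BV$, and thus in $L^\infty$. In particular, $\rho\in BV_{\rm loc}$.

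There are at most $C/m_0$ bad indices. Summing the estimate of Lemma~\ref{lem:gap} over the good ones gives \eqref{eq:good}, because $\Pi$ is locally Lipschitz. Along a subsequence, the heights of the bad layers converge to finitely many points. Between these points, $\Pi(\rho_t)$ is constant by \eqref{eq:good}, and this proves (ii).

The indices in (iii) are obtained from the $L^1_{\rm loc}$-convergence by a diagonal argument. The cut maps converge a.e.\ and are bounded in $W^{1,1}$, so they converge in $L^1$.
\end{proof}

\section{Structure of the homogenized energy}\label{sec:structure}

We start with the energy of a slide:
\begin{equation}\label{eq:slide}
\ell(t)|T|\le\phi'(t,g,g(\cdot+T))\le\phi''(t,g,g(\cdot+T))\le\ell_*(t)|T|.
\end{equation}
The first inequality follows from \eqref{eq:basic} and Proposition~\ref{prop:comp}\,(iii). For the last one, use a simple shear of amount $T/h$ in one soft layer close to $t$, on the side where the slices are shorter. Since $\tau$ is then constant, the penalization vanishes.

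\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Compactness follows from the Poincar\'e inequality and Proposition~\ref{prop:comp}. Subsequences that $\Gamma$-converge exist because $L^1$ is a separable metric space \cite[Theorem~8.5]{Dal}. It remains to show that
\begin{equation}\label{eq:sandwich}
F_{\phi'}\le E'\le E''\le F_{\phi''}.
\end{equation}

\emph{Step 1: Lower bound.} Let $u_\eps\to u$ in $L^1$, and pass to a subsequence along which the energies converge to their lower limit, which we may assume finite. Then $u\in\Apw$. Let $\mu_\eps(A)$ be the energy of $u_\eps$ in $\Omega\cap\{x_2\in A\}$. We may assume that $\mu_\eps$ converges weakly$^*$ to a measure $\mu$ on $(a,b)$.

On an interval where \eqref{eq:par} holds, $\gamma_\eps\tau_\eps=\partial_2u_\eps-(\partial_1u_\eps)^\perp$ converges to $Re_1\,(\mathcal L^1\otimes D\vartheta)$ in distributions. Therefore $\mu\ge\ell|D\vartheta|$ there, and the non-atomic part of $\mu$ has mass at least $\int_\Omega|\gamma|\dd x+|D^cu|(\Omega)$. For each $t$, the upper limit of the energies of the cut maps in Proposition~\ref{prop:comp}\,(iii) is at most $\mu(\{t\})$. Hence $\mu(\{t\})\ge\phi'(t,u_t^-,u_t^+)$. Altogether, $\lim E_\eps(u_\eps)\ge\mu((a,b))\ge F_{\phi'}(u)$.

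\emph{Step 2: Upper bound for finitely many jumps.} Let $\rho$ be piecewise constant with finitely many jumps. For each jump, take a sequence realizing $\phi''$ and cut it as in Proposition~\ref{prop:comp}\,(iii). After composition with rigid motions that tend to the identity, these maps agree in the regions between consecutive jumps and can be glued. Thus $E''(u)\le F_{\phi''}(u)$.

\emph{Step 3: Approximation.} Let $u\in\Apw$. We use the lower semicontinuity of $E''$ twice. First, freeze $\rho$ outside an interval $[a',b']\subset(a,b)$ whose endpoints are continuity points. This does not increase $F_{\phi''}$. The resulting maps are bounded in $BV$ and converge to $u$ a.e., hence in $L^1$, as $a'\to a$ and $b'\to b$. We may thus assume that \eqref{eq:par} holds on finitely many intervals, with $\vartheta$ of bounded variation.

On each of these intervals, keep finitely many jumps of $\vartheta$ and discard the others. Replace the continuous part $\tilde\vartheta$ of $\vartheta$ by jumps of size $\tilde\vartheta(t_k)-\tilde\vartheta(t_{k-1})$ at the interior points $t_k$ of a fine partition that avoids the jumps of $\vartheta$. Then compose the pieces successively with rigid motions, so that $\rho_{t-}^{-1}\circ\rho_{t+}$ is unchanged at their common endpoints. The maps obtained in this way converge uniformly to $u$ as the mesh size tends to zero and the retained jumps exhaust all jumps. The retained jumps keep their energy. By \eqref{eq:slide}, the new ones cost at most $\sum_k\ell_*(t_k)|\tilde\vartheta(t_k)-\tilde\vartheta(t_{k-1})|$. Since $\ell$ is bounded and continuous outside a countable set, the upper limit of this sum is at most $\int\ell\dd|D\tilde\vartheta|$. Now Step~2 gives $E''(u)\le F_{\phi''}(u)$.
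\end{proof}

By \eqref{eq:sandwich}, Theorems~\ref{thm:main} and~\ref{thm:zero} amount to computing $\phi'$ and $\phi''$. This can be done one layer at a time. A \emph{transition from $g^-$ to $g^+$ on $I$} is a sequence of maps $u_\eps\in W^{1,1}(I\times(0,h);\R^2)$ with $\nabla u_\eps\in\Mcal$ a.e., whose traces at the bottom and at the top are lines $g^-_\eps\to g^-$ and $g_\eps^+\to g^+$ in $G$, and whose energies $E_\eps(u_\eps;I)$ are bounded. Here $E_\eps(\cdot\,;I)$ denotes the integrals in \eqref{eq:E} taken over $I\times(0,h)$. Every transition satisfies
\begin{equation}\label{eq:trivial}
\liminf_{\eps\to0}E_\eps(u_\eps;I)\ge\liminf_{\eps\to0}\int_{I\times(0,h)}|\partial_2u_\eps|\dd x\ge\int_I|g^+-g^-|\dd x_1.
\end{equation}

\begin{lemma}[Reduction to single layers]\label{lem:red}
Let $t\in(a,b)$ and $g^\pm\in G$.
\begin{itemize}
\item[(i)] Let $I\Subset I_t$ and $\phi'(t,g^-,g^+)<\infty$. Then there are a chain $g^-=g_0,\dots,g_n=g^+$ and numbers $m_k$ with $\sum_km_k\le\phi'(t,g^-,g^+)$ such that, for each $k$, one of the following holds: $(g_{k-1},g_k)$ is a slide by some $T$ and $m_k=|I||T|$; or, along a subsequence, there is a transition from $g_{k-1}$ to $g_k$ on $I$ whose energies tend to $m_k$.
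\item[(ii)] Let $I_t\Subset I$, where $t$ is not a step, and let $g^-=g_0,\dots,g_n=g^+$. If there are transitions from $g_{k-1}$ to $g_k$ on $I$ whose energies have upper limits $m_k$, then $\phi''(t,g^-,g^+)\le\sum_km_k$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a subsequence of maps realizing $\phi'$ and cut them as in Proposition~\ref{prop:comp}\,(iii). Along a further subsequence, the number of bad layers is constant, and their energies and the rigid motions on both of their sides converge. Each bad layer gives a transition. Each block of consecutive good layers gives a slide by \eqref{eq:good}, and in the limit it carries at least the energy $|I||T|$ by \eqref{eq:basic}.

For (ii), place the transitions in $n$ consecutive soft layers next to $t$ and restrict them to $\Omega$. Compose them with rigid motions tending to the identity so that they fit across the rigid layers, and extend the result rigidly below and above.
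\end{proof}

\section{Homogenization of the regularized problem}\label{sec:reg}

\subsection{Compatibility and strong penalization}
The identities \eqref{eq:compat} below express the classical fact that the fibers of an incompressible, inextensible planar material remain parallel curves, cf.\ \cite{PiR71}.

\begin{lemma}[Almost constant slip]\label{lem:osc}
Let $Q=I\times(0,h)$, and let $u\in W^{1,1}(Q;\R^2)$ satisfy \eqref{eq:kin} with $\tau\in W^{1,p}(Q;\R^2)$. Define the curvature $\kappa$ by $\partial_1\tau=\kappa\tau^\perp$. Then $\gamma(\cdot,x_2)\in W^{1,1}(I)$ for a.e.\ $x_2$, and
\begin{equation}\label{eq:compat}
\partial_1\gamma=\kappa,\qquad\partial_2\tau=\gamma\,\partial_1\tau.
\end{equation}
Moreover, with $M:=\int_0^h\|\partial_2\tau\|_{L^p(I)}\dd x_2$ and a constant $C$ depending only on $|I|$ and $p$,
\begin{equation}\label{eq:osc}
h^{1-p}M^p\le\int_Q|\nabla\tau|^p\dd x,\qquad\int_0^h\osc_I\gamma(\cdot,x_2)\dd x_2\le C\sqrt{hM}.
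\end{equation}
\end{lemma}

\begin{proof}
We have $\partial_1(\partial_2u)=\partial_2\tau\in L^p$. Hence $\tau$, $\partial_2u$ and $\gamma=\partial_2u\cdot\tau$ are absolutely continuous on almost every horizontal slice. Differentiating \eqref{eq:kin} yields $\partial_2\tau=(\partial_1\gamma-\kappa)\tau+\gamma\kappa\tau^\perp$, and \eqref{eq:compat} follows from $\tau\cdot\partial_2\tau=0$. In particular, $|\partial_2\tau|=|\gamma\,\partial_1\gamma|$. Since $(s''-s')^2\le4\int_{s'}^{s''}|s|\dd s$ whenever $s'<s''$, we obtain
\[
\big(\osc_I\gamma(\cdot,x_2)\big)^2\le4\int_I|\partial_2\tau|\dd x_1.
\]
Both estimates in \eqref{eq:osc} are now consequences of H\"older's inequality.
\end{proof}

For a transition, \eqref{eq:osc} gives
\begin{equation}\label{eq:scales}
M_\eps\le C\Big(\frac{h^{p-1}}{\delta_\eps}\Big)^{1/p},\qquad\int_0^h\osc_I\gamma_\eps\dd x_2\le C\Big(\frac{h^{2p-1}}{\delta_\eps}\Big)^{1/(2p)}.
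\end{equation}
These two bounds explain the two scales in Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i)]
\emph{Step 1: Breaks.} Consider a transition from $g^-$ to $g^+$ on $I$. By \eqref{eq:scales},
\[
\sup_{x_2}\|\tau_\eps(\cdot,x_2)-\tau^-_\eps\|_{L^1(I)}\le CM_\eps\to0,\qquad\int_0^h\|\gamma_\eps\|_{L^\infty(I)}\dd x_2\le C.
\]
It follows that $\tau^+=\tau^-$ and that
\[
\Big|\int_I(g_\eps^+-g_\eps^-)\cdot(\tau_\eps^-)^\perp\dd x_1\Big|\le h|I|+\int_{I\times(0,h)}|\gamma_\eps||\tau_\eps-\tau_\eps^-|\dd x\to0.
\]
Thus $(g^-,g^+)$ is a slide. By Lemma~\ref{lem:red}\,(i), $\phi'=\infty$ for every break.

\emph{Step 2: Slides.} In view of \eqref{eq:slide}, it remains to prove that $\phi'(t,g,g(\cdot+T))\ge\ell_*(t)|T|$ at a step $t$. Let $u_\eps$ converge to the elementary jump with bounded energies. Fix $I\Subset I_t$ and intervals $I^\pm$ with $I\subset I^\pm\Subset(c(t\pm),d(t\pm))$.

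By H\"older's inequality, the integral of $|\partial_2\tau_\eps|$ over any one soft layer tends to zero, uniformly with respect to the layer. Together with Proposition~\ref{prop:comp}\,(i), this shows that $\tau_\eps\to g'$ uniformly on the rigid layers near $t$. It then also shows that the one-sided traces of $\tau_\eps$ on $I^\pm\times\{t\}$ tend to $g'$ in $L^1$. The one-sided traces of $u_\eps$ agree on $I$. Along a subsequence, they therefore converge on $I^\pm$ to $g+z$, with the same $z\in\R^2$ on both sides. Integrating $\partial_2u_\eps$ over thin strips below and above $t$, we see that the limit of the energies is at least
\[
|I^-||z|+|I^+||Tg'-z|\ge\min\{|I^-|,|I^+|\}\,|T|.
\]
We conclude by letting $I^\pm$ increase.
\end{proof}

\subsection{Tracks and the upper bound}

\begin{lemma}[Properties of $\Phi$]\label{lem:Phi}
The function $\Phi_I^\beta$ is finite, satisfies the triangle inequality, and equals $\ell|T|$ at a slide by $T$. On the set of breaks, $\Phi^\beta_{(c,d)}(g^-,g^+)$ depends continuously on $(c,d,g^-,g^+)$, and \eqref{eq:Phi0} holds.
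\end{lemma}

\begin{proof}
The triangle inequality is clear. Joining $g^-(d)$ to $g^+(c)$ by a segment, with short smooth turns at both ends, gives tracks with $T$ arbitrarily close to $\ell+|g^+(c)-g^-(d)|$. In the same way, one finds tracks with $-T$ close to $\ell+|g^+(d)-g^-(c)|$. This proves finiteness and ``$\le$'' in \eqref{eq:Phi0}.

In any chain, $|g_j-g_{j-1}|\le|T_j|$ on $\bar I$, which gives the value at slides. A chain for a break contains a curved track. If this track has $T_k>\ell$, then $|g_k(c)-g_{k-1}(d)|\le T_k-\ell$, and hence $|g^+(c)-g^-(d)|\le\sum_j|T_j|-\ell$. The case $T_k<-\ell$ is symmetric, and \eqref{eq:Phi0} follows.

For the continuity, consider a chain for a break with cost at most $K$. It has at least one and at most $K/\ell^2$ curved tracks. Let $\eta>0$ be small. Replace each curved track $(X,T)$ with $T>0$ by $(X(\cdot-2\eta),T+4\eta)$, preceded and followed by a slide by $-2\eta$, and proceed symmetrically if $T<0$. The new chain is admissible for every interval whose endpoints are within $\eta$ of $c$ and $d$, and the gap of each curved track contains a straight piece of length $\eta$. By H\"older's inequality, $nN_{2\eta}\le n^{1-1/p}N_\ell$ for $n=\lfloor\ell/(2\eta)\rfloor$, so that
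\[
N_{\ell+2\eta}\le N_\ell+N_{2\eta}\le(1+n^{-1/p})N_\ell.
\]
The additional cost thus tends to zero with $\eta$.

Now fix $\eta$ and one of the straight pieces, and let $\tilde g^\pm$ be close to $g^\pm$. Move the part of the chain before this piece by the rigid motion taking $g^-$ to $\tilde g^-$, and the part after it by the one taking $g^+$ to $\tilde g^+$. The piece lies at a bounded distance from $g^-(I)$, so its ends are only slightly displaced and turned. They can be reconnected by a smooth arc of length close to $\eta$ and with uniformly small curvature. As $N_\ell$ is a translation-invariant norm, the increase in cost is small. All these estimates are locally uniform in the data. They give first upper semicontinuity, hence a local bound $K$, and then continuity.
\end{proof}

Our smooth constructions are all based on parallel curves. Let $X$ be a smooth unit-speed curve with tangent angle $\theta$, where $\theta'$ has compact support and $h\theta'\le\frac12$, and let $S:[0,h]\to\R$ be Lipschitz. Define
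\begin{equation}\label{eq:parallel}
u(x):=X(y)+x_2X'(y)^\perp,\qquad\text{where $y=y(x)$ solves}\quad y-x_2\theta(y)=x_1+S(x_2).
\end{equation}
Then $\nabla y=(1,\theta+S')/(1-x_2\theta')$. It follows that $u$ satisfies \eqref{eq:kin} with
\begin{equation}\label{eq:parallel2}
\tau=X'(y),\qquad\gamma=\theta(y)+S'(x_2),\qquad|\nabla\tau|=\frac{|\theta'(y)|}{1-x_2\theta'(y)}\sqrt{1+\gamma^2}.
\end{equation}
This is a smooth counterpart of the construction in \cite[Lemma~4.5]{DFK}, where a corner travels across the whole layer.

\begin{proposition}[Upper bound]\label{prop:upper}
Let $\delta_\eps\ge0$ and $\delta_\eps h^{1-p}\to\beta<\infty$. If $t$ is not a step, then $\phi''(t,\cdot,\cdot)\le\Phi_{I_t}^\beta$.
\end{proposition}

\begin{proof}
Let $I_t\Subset\tilde I\Subset I$, let $(X,T)$ be a track for $I$, and let $\eta>0$. Choose a monotone $C^1$-function $s$ on $[0,1]$ with $s(0)=0$ and $s(1)=T$ such that $|s'|(\|\theta'\|_{L^p(I+s)}+\eta)$ is constant. The constant is $N_\ell(X'')+\eta|T|$, where $\ell=|I|$. Use \eqref{eq:parallel} with $S(x_2)=s(x_2/h)$. Since $y=x_1+S+O(h)$, the traces on $\tilde I$ are straight for small $h$, and we obtain a transition on $\tilde I$ between the ends of the track. By \eqref{eq:parallel2},
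\[
\limsup_{\eps\to0}E_\eps(u_\eps;\tilde I)\le\ell|T|+\beta\int_0^1|s'|^p\|\theta'\|_{L^p(I+s)}^p\dd r\le\ell|T|+\beta\big(N_\ell(X'')+\eta|T|\big)^p.
\]
Lemma~\ref{lem:red}\,(ii) gives $\phi''\le\Phi_I^\beta$, and Lemma~\ref{lem:Phi} allows us to shrink $I$ to $I_t$.
\end{proof}

\subsection{The lower bound}
The difficulty in the lower bound is that the string may move back and forth, and may follow new rails each time it reverses. We discard the dead ends and show that what remains is a chain of tracks.

\begin{proposition}[Lower bound for one layer]\label{prop:lower}
Let $\delta_\eps h^{1-p}\to\beta<\infty$ and $\delta_\eps/\eps^{2p-1}\to\infty$. If $(u_\eps)_\eps$ is a transition from $g^-$ to $g^+$ on $\tilde I$, and $I=(c,d)\Subset\tilde I$, then
\[
\liminf_{\eps\to0}E_\eps(u_\eps;\tilde I)\ge\Phi_I^\beta(g^-,g^+).
\]
\end{proposition}

\begin{proof}
Let $\ell=d-c$. By \eqref{eq:trivial}, we may assume that $(g^-,g^+)$ is a break. We may also assume that the energies converge to some $m$.

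\emph{Step 1: The limiting motion.} Let $\bar\gamma_\eps(x_2)$ be the value of least modulus that $\gamma_\eps(\cdot,x_2)$ takes on the closure of $\tilde I$. We replace $x_2\in[0,h]$ by the variable $r\in[0,1]$ that is proportional to $\int_0^{x_2}(|\bar\gamma_\eps|+1/h)$, and we set
\[
v_\eps(x_1,r):=u_\eps(x_1,x_2),\qquad S_\eps(r):=\int_0^{x_2}\bar\gamma_\eps.
\]
The functions $S_\eps$ are uniformly Lipschitz. By \eqref{eq:kin} and \eqref{eq:scales},
\[
\partial_rv_\eps=S_\eps'\,\partial_1v_\eps+f_\eps,\qquad\int_0^1\|f_\eps\|_{L^\infty(\tilde I)}\dd r\le h+\int_0^h\osc_{\tilde I}\gamma_\eps\dd x_2\to0.
\]
Thus the maps $v_\eps$ satisfy a uniform Lipschitz estimate up to a vanishing additive error. Along a subsequence, $S_\eps\to S$ and $v_\eps\to v$ uniformly, with Lipschitz limits. We have $S(0)=0$, $v(\cdot,0)=g^-$, $v(\cdot,1)=g^+$, and, by \eqref{eq:osc},
\begin{equation}\label{eq:m}
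m\ge\ell\int_0^1|S'|\dd r+\limsup_{\eps\to0}\delta_\eps h^{1-p}M_\eps^p.
\end{equation}
The $r$-derivative of $v_\eps(y-S_\eps(r),r)$ tends to zero in $L^1$. Therefore
\begin{equation}\label{eq:w}
w(y,r):=v(y-S(r),r)\ \text{ is locally independent of $r$ on }\ \{(y,r)\in\R\times[0,1]:y-S(r)\in\tilde I\}.
\end{equation}
In particular, $|\partial_rv|\le|S'|$.

If $\osc S\le\ell$, then \eqref{eq:w} gives $g^-(y)=g^+(y-S(1))$ on an interval of values $y$, which is impossible for a break. Hence we can define $q_1:=\inf\{r:\osc_{[0,r]}S>\ell\}$. On $[0,q_1]$, the function $S$ has oscillation $\ell$ and attains an extremum at $q_1$. By symmetry, we assume that it is a maximum. Let $r_0$ be a minimum point of $S$ on $[0,q_1]$, and let $y_1:=c+S(q_1)=d+S(r_0)$. Then $y_1-S\in\bar I$ on $[0,q_1]$, so $v(d,r_0)=v(c,q_1)$ by \eqref{eq:w}. It follows that
\[
|g^+(c)-g^-(d)|\le\int_0^{r_0}|S'|\dd r+\int_{q_1}^1|S'|\dd r\le\int_0^1|S'|\dd r-\ell.
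\]
In view of \eqref{eq:m} and \eqref{eq:Phi0}, this settles the case $\beta=0$. From now on, $\beta>0$, and we may assume that $M_\eps\to M<\infty$.

\emph{Step 2: Curvature of the slices.} Let $K_\eps(r)$ be the $L^p(\tilde I)$-norm of the curvature of $v_\eps(\cdot,r)$, with $K_\eps(r)=\infty$ if this curve is not in $W^{2,p}$. By \eqref{eq:compat} and $|\bar\gamma_\eps|\le|\gamma_\eps|$, we have $\int_0^1K_\eps|S_\eps'|\dd r\le M_\eps$. The function
\[
K(r):=\inf\Big\{\liminf_{\eps\to0}K_\eps(r_\eps):r_\eps\to r\Big\}
\]
is lower semicontinuous. If $\zeta$ is continuous with $0\le\zeta\le K$, and $\eta>0$, then by compactness $K_\eps\ge\zeta-\eta$ on $[0,1]$ for small $\eps$. Hence $\int\zeta|S'|\le\liminf\int\zeta|S'_\eps|\le M$, and by monotone convergence,
\begin{equation}\label{eq:K}
\int_0^1K|S'|\dd r\le M.
\end{equation}

If $K(r)<\infty$, the tangent angles of suitable slices $v_\eps(\cdot,r_\eps)$ are bounded in $W^{1,p}$, and a subsequence converges in $L^1$. Thus $v(\cdot,r)$ has unit speed, and its curvature has $L^p$-norm at most $K(r)$. For $p=1$, this is to be read as follows. The tangent angle is in $BV$, the curvature is its distributional derivative, and the norm is the total variation. We normalize the jumps of the angle to lie in $(-\pi,\pi]$. This does not increase the variation, and it ensures that the curvature is determined locally by the curve.

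\emph{Step 3: Splitting the motion.} We construct times $r_0<q_1<r_1<q_2<\dots$ recursively. Suppose that
\begin{equation}\label{eq:ind}
S(r_{j-1})\le S\le S(q_j)=S(r_{j-1})+\ell\quad\text{on }[r_{j-1},q_j],
\end{equation}
that $S$ exceeds $S(q_j)$ at times arbitrarily soon after $q_j$, and that $y_j=c+S(q_j)$. All this holds for $j=1$. Set
\[
Y(r):=c+\max_{[q_j,r]}S,\qquad q_{j+1}:=\inf\{r>q_j:Y(r)>d+S(r)\}.
\]
The point $Y$ rests unless it is pushed by the end of the moving interval $I+S$, as in the play operator of hysteresis theory. If the set defining $q_{j+1}$ is empty, we put $q_{j+1}:=1$ and $n:=j$, and this is the last round. In either case, let $r_j$ be a maximum point of $S$ on $[q_j,q_{j+1}]$, and let $y_{j+1}:=c+S(r_j)>y_j$. If the set is not empty, then $y_{j+1}=d+S(q_{j+1})$, and $(r_j,q_{j+1},y_{j+1})$ satisfies our hypotheses with the direction of $S$ reversed and with $c$ and $d$ exchanged. We then continue symmetrically. Each round uses a variation of at least $\ell$, so the recursion ends.

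Consider a round as in \eqref{eq:ind}, the reversed rounds being analogous. Since $Y-S\in\bar I$ on $[q_j,q_{j+1}]$, property \eqref{eq:w} shows that
\[
X_j(Y(r)):=w(Y(r),r),\qquad r\in[q_j,q_{j+1}],
\]
defines a curve $X_j$ on $[y_j,y_{j+1}]$. It has the following property.
\begin{itemize}
\item[$(*)$] Let $y\in[y_j,y_{j+1}]$, and let $J\subset[0,1]$ be a compact interval that meets $Y^{-1}(y)$ and on which $y-S\in\bar I$. Then, for every $r\in J$, $X_j=w(\cdot,r)$ in a neighborhood of $y$ relative to $[y_j,y_{j+1}]$.
\end{itemize}
Indeed, by \eqref{eq:w}, $w$ is independent of $r$ on a rectangular neighborhood of the segment $\{y\}\times(J\cup Y^{-1}(y))$, and this neighborhood contains $\{y'\}\times Y^{-1}(y')$ for $y'$ close to $y$.

\emph{Step 4: Curvature of $X_j$.} Let $y\in(y_j,y_{j+1})$. Let $r''\le r_j$ be the first time after $q_j$ at which $S=y-c$. Since $S(r_{j-1})=y_j-d$, there is a last time $r'\in[r_{j-1},r'']$ at which $S=y-d$. Then $(*)$ applies to $J=[r',r'']\subset[r_{j-1},r_j]$, and $S(J)=[y-d,y-c]$. By \eqref{eq:K}, $K$ is finite somewhere in $J$. Thus $X_j$ has unit speed near $y$ and has a curvature $\kappa_j$ there, in the sense of Step~2. We extend $\kappa_j$ by zero outside $(y_j,y_{j+1})$.

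For a.e.\ $\sigma$, the set $Z_\sigma:=S^{-1}(\sigma)\cap[r_{j-1},r_j]$ is finite. By the previous paragraph, each point of $(I+\sigma)\cap(y_j,y_{j+1})$ has a neighborhood on which $X_j=w(\cdot,r)$ for some $r\in Z_\sigma$. Hence $\|\kappa_j\|_{L^p(I+\sigma)}\le\sum_{r\in Z_\sigma}K(r)$. Integrating in $\sigma$ and using the area formula, we obtain
\begin{equation}\label{eq:N}
N_\ell(\kappa_j)\le\int_{r_{j-1}}^{r_j}K|S'|\dd r.
\end{equation}

\emph{Step 5: The chain.} By \eqref{eq:N}, $X_j$ has finite total curvature. It therefore has one-sided first-order Taylor polynomials in $G$ at both ends, and we use them to extend $X_j$ to $\R$. For $1<j\le n$, the curves $X_{j-1}$ and $X_j$ were defined on the same side of $y_j$, and by $(*)$ both agree there with $w(\cdot,q_j)$. So they have the same Taylor polynomial $\Lambda_j$ at $y_j$. Again by $(*)$, the polynomials at the two outer ends are $\Lambda_1=g^-$ and $\Lambda_{n+1}=g^+(\cdot-S(1))$.

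Put $g_j:=\Lambda_{j+1}(\cdot+S(r_j))$ for $0\le j\le n$, and $T_j:=S(r_j)-S(r_{j-1})$ for $1\le j\le n$. The gap between $I+S(r_{j-1})$ and $I+S(r_j)$ is exactly the interval between $y_j$ and $y_{j+1}$. Apart from smoothness, $(X_j(\cdot+S(r_{j-1})),T_j)$ is thus a track from $g_{j-1}$ to $g_j$. Moreover, $(g^-,g_0)$ and $(g_n,g^+)$ are slides by $S(r_0)$ and $S(1)-S(r_n)$. By \eqref{eq:N}, \eqref{eq:K} and \eqref{eq:m}, the cost of this chain is at most
\[
\ell\int_0^1|S'|\dd r+\beta\Big(\sum_jN_\ell(\kappa_j)\Big)^p\le\ell\int_0^1|S'|\dd r+\beta M^p\le m.
\]

Finally, mollify each $\kappa_j$ at scale $\eta$, enlarge its gap by $2\eta$, and move the subsequent links rigidly so that they still fit. Mollification does not increase $N_\ell$. We obtain chains of smooth tracks that start at $g^-$, cost at most $m+2n\ell\eta$, and end at lines converging to $g^+$ as $\eta\to0$. The continuity in Lemma~\ref{lem:Phi} yields $\Phi_I^\beta(g^-,g^+)\le m$.
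\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii)]
Let $I\Subset\tilde I\Subset I_t$. Lemma~\ref{lem:red}\,(i) on $\tilde I$, Proposition~\ref{prop:lower} and the triangle inequality give $\phi'(t,\cdot,\cdot)\ge\Phi_I^\beta$. By Lemma~\ref{lem:Phi}, we may let $I$ increase to $I_t$. The theorem now follows from Proposition~\ref{prop:upper} and \eqref{eq:sandwich}.
\end{proof}

\section{Homogenization without regularization}\label{sec:zero}

In this section, $\delta_\eps=0$. Formula \eqref{eq:Psi} describes a string that contracts to the point $g^-(\xi^-)$, travels to $g^+(\xi^+)$, and expands again. We prove that this is optimal by a calibration.

\begin{proposition}[Lower bound for one layer]\label{prop:foldlow}
If $(g^-,g^+)$ is a break, then every transition from $g^-$ to $g^+$ on $I$ satisfies $\liminf_{\eps\to0}E_\eps(u_\eps;I)\ge\Psi_I(g^-,g^+)$.
\end{proposition}

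\begin{proof}
We may assume that $I=(-\ell/2,\ell/2)$ and that the energies converge to some $m$. Let $\Sigma^\pm:=g^\pm(\R)$. If $\Sigma^+=\Sigma^-$, then $\tau^+=-\tau^-$, and $|g^+(y)-g^-(y)|=2|y-y_0|$ for some $y_0$. Taking for both $\xi^\pm$ the point of $\bar I$ closest to $y_0$ gives $\Psi_I\le\int_I|g^+-g^-|$, and \eqref{eq:trivial} applies. From now on, $\Sigma^+\ne\Sigma^-$.

\emph{Step 1: Duality.} We have $\int_I|y-\xi|\dd y=\xi^2+\ell^2/4$ for $\xi\in\bar I$. Write the middle term in \eqref{eq:Psi} as a maximum of scalar products with vectors $|z|\le1$, and apply the minimax theorem. This gives a vector $z$ with $|z|\le1$ such that
\begin{equation}\label{eq:dual}
\Psi_I(g^-,g^+)=\ell z\cdot(g^+(0)-g^-(0))+\sum_\pm\Big(\frac{\ell^2}4-(\xi^\pm)^2\Big),\qquad\xi^\pm:=\mp\frac\ell2\,z\cdot\tau^\pm.
\end{equation}

\emph{Step 2: Limits of the vertical curves.} For a.e.\ $s\in I$, define a vector measure on $\R^2$ by $\langle\nu_s^\eps,\omega\rangle:=\int_0^h(\omega(u_\eps)\cdot\partial_2u_\eps)(s,x_2)\dd x_2$. Along a subsequence, the averages $\frac1\ell\int_I\nu_s^\eps\dd s$ converge weakly$^*$ to a finite measure $\nu$. Every $f\in W^{1,1}(I)$ satisfies
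\[
f(s)=\frac1\ell\int_If\dd y+\int_IA(s,y)f'(y)\dd y,\qquad A(s,y):=\mathbf 1_{\{y<s\}}-\frac12+\frac y\ell.
\]
By Lemma~\ref{lem:stokes}, for a.e.\ $s$ the measures $\nu^\eps_s$ therefore converge in distributions to the measure $\nu_s$ given by
\[
\langle\nu_s,\omega\rangle=\langle\nu,\omega\rangle+\int_IA(s,y)\big(\omega(g^+(y))\cdot\tau^+-\omega(g^-(y))\cdot\tau^-\big)\dd y.
\]
Fatou's lemma and \eqref{eq:trivial} yield $m\ge\int_I|\nu_s|(\R^2)\dd s$.

For $\zeta\in C_c^\infty(\R^2)$, we have $\langle\nu,\nabla\zeta\rangle=\frac1\ell\int_I(\zeta(g^+)-\zeta(g^-))\dd y$. Testing with linear functions cut off at large radii gives $\nu(\R^2)=g^+(0)-g^-(0)$. Next, let $\Sigma=\{x\cdot e=\alpha\}$ be a line with $|e|=1$. We test with $\eta\,\chi((x\cdot e-\alpha)/\eta)\varphi(x)$, where $\chi$ and $\varphi$ are smooth with compact support and $\chi'(0)=1$. Letting $\eta\to0$ shows that $e\cdot\nu$ vanishes on $\Sigma$. Thus the restriction of $\nu$ to any line is tangential. In particular, $\nu$ has no atoms, and we may ignore the set $\Sigma^+\cap\Sigma^-$.

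\emph{Step 3: Calibration.} Define Borel fields with $|\omega_s|\le1$ by
\[
\omega_s:=\pm\sign(s-\xi^\pm)\,\tau^\pm\ \text{ on }\Sigma^\pm,\qquad\omega_s:=z\ \text{ elsewhere}.
\]
On $\Sigma^\pm$, the average of $\omega_s$ over $s\in I$ is $(z\cdot\tau^\pm)\tau^\pm$. Since $\nu$ is tangential there, $\int_I\langle\nu,\omega_s\rangle\dd s=\ell z\cdot\nu(\R^2)$. Using $\int_IA(s,y)\dd y=s$, we arrive at
\[
m\ge\int_I\langle\nu_s,\omega_s\rangle\dd s=\ell z\cdot(g^+(0)-g^-(0))+\sum_\pm\int_Is\sign(s-\xi^\pm)\dd s.
\]
The right-hand side equals \eqref{eq:dual}.
\end{proof}

For the upper bound, we use the relaxation theorem of Conti and Theil \cite[Theorem~1]{CoT05} in the following form. \emph{Let $\det F=1$ and $|Fe_1|\le1$, let $U$ be a triangle, and let $\eta>0$. Then there is a Lipschitz map $v$ with $v(x)=Fx$ on $\partial U$ and $\nabla v\in\Mcal$ a.e.\ in $U$, whose slip satisfies $\int_U|\gamma|\dd x\le(\sqrt{|F|^2-2}+\eta)|U|$.} Note that $\sqrt{|F|^2-2}\le|Fe_2|$ for these matrices.

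\begin{proposition}[Folding construction]\label{prop:foldup}
For all $g^\pm\in G$ and $\eta>0$, there is a transition from $g^-$ to $g^+$ on $I=(c,d)$ with $\limsup_{\eps\to0}E_\eps(u_\eps;I)\le\Psi_I(g^-,g^+)+\eta$.
\end{proposition}

\begin{proof}
By the relaxation theorem, it suffices to construct continuous, finitely piecewise affine maps with $\det\nabla u=1$ and $|\partial_1u|\le1$, and to estimate $\int|\partial_2u|$. Fix $\xi^\pm\in I$ and $\alpha\in(0,1)$, and let $\ell=d-c$ and $k=h/3$.

\emph{Step 1: Contraction and expansion.} Assume that $g^-(x_1)=(x_1,0)$. In $I\times(0,k)$, let $u$ be the identity on the triangle with vertices $(c,0)$, $(d,0)$ and $(\xi^-,k)$. On the triangle to its left, let $u$ be the continuous affine extension whose gradient $F$ satisfies $F\zeta=\zeta$ for $\zeta=(\xi^--c,k)$, and $Fe_1=\alpha e$ with $|e|=1$. The condition $\det F=1$ reads $\alpha e^\perp\cdot\zeta=k$. For small $k$, it has a solution $e$ that tends to $e_1$ as $k\to0$. On this triangle,
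\[
\int|\partial_2u|\dd x=\tfrac12(\xi^--c)\,|\zeta-(\xi^--c)\alpha e|\to\tfrac12(1-\alpha)(\xi^--c)^2.
\]
We treat the right triangle in the same way. The total cost is at most $\int_I|y-\xi^-|\dd y+o(1)$. The top trace is a broken line $B^-$ of speed $\alpha$, with its corner at the parameter $\xi^-$ and at distance $k$ from $g^-(\xi^-)$.

Reflecting both $x_2$ and the target preserves the constraints. The same construction therefore leads from a broken line $B^+$ of speed $\alpha$, with its corner at the parameter $\xi^+$ and at distance $k$ from $g^+(\xi^+)$, to the line $g^+$. Its cost is at most $\int_I|y-\xi^+|\dd y+o(1)$.

\emph{Step 2: Transport.} Prolong the second arm of $B^-$ and the first arm of $B^+$ to the length $2\alpha\ell$, and prolong the other two arms to half-lines. Connect the two pieces to form an oriented polygonal line in which no two consecutive edges have opposite directions. This can be done so that the length $L$ between the corners of $B^-$ and $B^+$ is at most $|g^+(\xi^+)-g^-(\xi^-)|+C\alpha$ for small $k$.

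Move each edge, with direction $e$ say, at velocity $e^\perp/\alpha$. For small times $x_2$, the corners move at constant velocities and the edge lengths are affine in $x_2$. Let $U(\cdot,x_2)$ parametrize the resulting line at speed $\alpha$, with the first corner at the parameter $\xi^-$, and let $y_*(x_2)$ be the parameter of the last corner. Then $U$ is piecewise affine, with $|\partial_1U|=\alpha$ and $\det\nabla U=1$.

For small $k'\in(0,k)$, set $u(x):=U(x_1+S(x_2),x_2)$ on $I\times(0,k')$, where $S$ is linear with $S(k')=y_*(k')-\xi^+$. This map satisfies the constraints. Its bottom trace is $B^-$, and its top trace is a translate of $B^+$ by $O(k')$. Moreover,
\[
\int|\partial_2u|\dd x\le\ell\alpha|S(k')|+O(k')\le\ell(L+\alpha\ell)+O(k').
\]
For each $h$, we choose $k'$ so small that the terms $O(k')$ are at most $h$.

Stack the contraction, the transport and the translated expansion, and fill the rest of the layer with a rigid motion. The upper limit of the cost is at most the integral in \eqref{eq:Psi} plus $C\alpha$. It remains to choose $\alpha$ small and $\xi^\pm$ almost optimal.
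\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Slides are covered by \eqref{eq:slide}. The function $\Psi_I$ depends continuously on $I$. It satisfies the triangle inequality, because $|g(\xi)-g(\xi')|\le|y-\xi|+|y-\xi'|$ for $g\in G$. It changes by at most $|I||T|$ if one of its arguments slides by $T$. For a break, Lemma~\ref{lem:red}\,(i), \eqref{eq:trivial} and Proposition~\ref{prop:foldlow} therefore give $\phi'\ge\Psi_I$ for all $I\Subset I_t$. Lemma~\ref{lem:red}\,(ii) and Proposition~\ref{prop:foldup} give $\phi''\le\Psi_I$ whenever $I_t\Subset I$. We conclude by \eqref{eq:sandwich}.
\end{proof}

\section{Optimality of the assumptions}\label{sec:sharp}

Below the scale $\eps^{2p-1}$, the string can wind itself into a smooth coil with a number of turns of order $1/h$. The coil stores length and thereby saves slip.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(i)]
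By Lemma~\ref{lem:red}\,(ii), we may work with an interval $I=(c,d)$ slightly larger than $I_t$, and it suffices to obtain a transition on each $\tilde I\Subset I$. Assume that $\tau^-=e_1$, and fix $\eta\in(0,\frac12)$. Choose a smooth unit-speed curve $X_0$ and $0<L\le|g^+(d)-g^-(d)|+\eta$ such that $X_0(y)=g^-(y)$ for $y\ge d$ and $X_0(y-L)=g^+(y)$ for $y\le d$. Let $\theta_0$ be its tangent angle, with $\theta_0=0$ on $[d,\infty)$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,d]$ and $\chi=1$ on $[d+\eta,\infty)$.

We use \eqref{eq:parallel} with $X(d)=g^-(d)$ and
\[
\theta=-\frac{2\ell}h\chi\quad\text{for }x_2<\frac h2,\qquad\theta=-\frac{2\ell}h\chi+\theta_0\quad\text{for }x_2>\frac h2.
\]
The function $S$ increases linearly from $0$ to $\ell$ on $[0,\frac h2]$, decreases linearly to $-L$ on $[\frac h2,\frac h2+\eta h]$, and is constant afterwards. At $x_2=\frac h2$ we have $y>d$, so the two definitions of $u$ and of $\tau$ match. On $\tilde I$, the bottom trace is $g^-$, and the top trace is straight for small $h$ and tends to $g^+$.

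For $x_2<\frac h2$, we have $\gamma=(1-\chi(y))S'$ and $y+S\chi(y)=x_1+S<d+S$. Hence $y<d+\eta$, so that $S\chi(y)\ge(x_1+S-d-\eta)^+$ and $\int_I\chi(y)\dd x_1\ge S/2-\eta$. The integral of $|\gamma|$ over the lower half is therefore at most
\[
\int_0^\ell\Big(\ell-\frac S2+\eta\Big)\dd S=\frac34\ell^2+\eta\ell.
\]
By \eqref{eq:parallel2}, the integral over the upper half is at most $\ell(\ell+L)+2\eta\ell^2+O(h)$. Also by \eqref{eq:parallel2}, $|\nabla\tau|\le C_\eta h^{-2}$, so the penalization is at most $C_\eta\delta_\eps h^{1-2p}\to0$. We conclude by letting $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\,(ii)]
By Lemma~\ref{lem:red}\,(i), it suffices to prove the following claim for an interval $I$ of any length $\ell$. \emph{Let $u$ be as in Lemma~\ref{lem:stokes}, with $\tau\in W^{1,2}(Q;\R^2)$, and suppose that $(g^-+h(\tau^-)^\perp,g^+)$ is a break. Then $\int_Q|\gamma|\dd x\ge\ell^2$.}

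Extend $u$ by rigid motions to a taller rectangle. A $W^{1,2}$-map from a rectangle into the unit circle has an angle $\theta\in W^{1,2}$, see \cite{BBM}. We normalize $\theta=0$ below the layer. By \eqref{eq:compat}, $\gamma=\theta+S'(x_2)$ for an absolutely continuous function $S$ with $S(0)=0$, and $\partial_2\theta=(\theta+S')\partial_1\theta$.

We now use the standard domain-of-dependence argument for conservation laws. For $\sigma>0$, let $z:=\min\{|\theta|,\sigma\}$ and $q:=\frac12z^2\sign\theta$. Then
\[
\partial_2z=\partial_1(q+S'z),\qquad|q|\le\sigma z.
\]
For a.e.\ $A<B$, the integral of $z(\cdot,x_2)$ over $(A+\sigma x_2-S(x_2),B-\sigma x_2-S(x_2))$ is thus nonincreasing in $x_2$, as long as this interval is nonempty and stays in $I$. It vanishes initially. Letting $\sigma\to0$, we find that $\theta=0$ a.e.\ on the open set
\[
Z^-:=\{x\in Q:\ x_1+S(x_2)-S(r)\in I\text{ for all }r\in[0,x_2]\}.
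\]
On this set, $\gamma=S'$ and $u(x)=g^-(x_1+S(x_2))+x_2(\tau^-)^\perp$. Its slice at height $x_2$ has length $(\ell-\osc_{[0,x_2]}S)^+$. The assumption on $g^+$ forces $\osc_{[0,h]}S\ge\ell$, and hence
\[
\int_{Z^-}|\gamma|\dd x=\int_0^h(\ell-\osc_{[0,x_2]}S)^+|S'|\dd x_2\ge\frac{\ell^2}2.
\]
Starting from the top, we obtain in the same way an open set $Z^+$ with the same bound, on which $u(\cdot,x_2)$ is a slide of $g^++(x_2-h)(\tau^+)^\perp$. By the assumption on $g^+$, the sets $Z^-$ and $Z^+$ are disjoint. This proves the claim.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:sharp}]
For small $\eta>0$, let $\Omega$ be the interior of
\[
\big([-1,\eta]\times[0,1]\big)\cup\big([0,1+\eta]\times[1,2]\big).
\]
It has a step at $t=1$, with $I_1=(0,\eta)$. Let $X$ be a smooth unit-speed curve that turns by a right angle, with $|X''|\le C/\eta$ and $X''=0$ outside $(\eta,2\eta)$. Define a break by $g^-=X$ and $g^+=X(\cdot+3\eta)$ on $(0,\eta)$.

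If $1/\eps\in\mathbb N+\lambda/2$, the line $\{x_2=1\}$ bisects a soft layer. In the lower half of that layer, use \eqref{eq:parallel} with $S$ increasing linearly from $0$ to $3\eta$. For small $h$, the trace on $I_1$ is straight, so we can continue by rigid motions below and above. By \eqref{eq:parallel2}, we have $\int|\gamma|\le C\eta$ and $|\nabla\tau|\le C/h$, and $\nabla\tau$ is supported in a set of area at most $C\eta h$. Hence $\phi''(1,g^-,g^+)\le C\eta$ along this sequence, with $C$ independent of $\eta$.

If $1/\eps\in\mathbb N+(1+\lambda)/2$, the line $\{x_2=1\}$ lies inside a rigid layer. Lemma~\ref{lem:gap} then applies to every soft layer near the step, with $I=(-1,0)$ or $I=(0,1)$, and so with $m_0$ independent of $\eta$. If we had $\phi'(1,g^-,g^+)<m_0$, all these layers would satisfy its hypothesis along an optimal subsequence, and summation as in \eqref{eq:good} would show that $(g^-,g^+)$ is a slide. Hence $\phi'(1,g^-,g^+)\ge m_0$ along this sequence. For $C\eta<m_0$, the two sequences cannot have a common $\Gamma$-limit.
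\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara. \emph{Functions of Bounded Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BBM} J.~Bourgain, H.~Brezis, and P.~Mironescu. Lifting in Sobolev spaces. \emph{J. Anal. Math.}, 80:37--86, 2000.

\bibitem{ChK17} F.~Christowiak and C.~Kreisbeck. Homogenization of layered materials with rigid components in single-slip finite crystal plasticity. \emph{Calc. Var. Partial Differential Equations}, 56:75, 2017.

\bibitem{ChK18} F.~Christowiak and C.~Kreisbeck. Asymptotic rigidity of layered structures and its application in homogenization theory. \emph{Arch. Ration. Mech. Anal.}, 235:51--98, 2020.

\bibitem{CoT05} S.~Conti and F.~Theil. Single-slip elastoplastic microstructures. \emph{Arch. Ration. Mech. Anal.}, 178:125--148, 2005.

\bibitem{Dal} G.~Dal Maso. \emph{An Introduction to $\Gamma$-Convergence}. Birkh\"auser, 1993.

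\bibitem{DFK} E.~Davoli, R.~Ferreira, and C.~Kreisbeck. Homogenization in $BV$ of a model for layered composites in finite crystal plasticity. \emph{Adv. Calc. Var.}, doi:10.1515/acv-2019-0011. Statement numbers refer to arXiv:1901.11517.

\bibitem{DaK22} E.~Davoli and C.~Kreisbeck. On static and evolutionary homogenization in crystal plasticity for stratified composites. In \emph{Research in Mathematics of Materials Science}, pages 159--183. Springer, 2022.

\bibitem{EKK} D.~Engl, S.~Kr\"omer, and M.~Kru\v z\'ik. Asymptotic analysis of single-slip crystal plasticity in the limit of vanishing thickness and rigid elasticity. \emph{Adv. Calc. Var.}, 2024, doi:10.1515/acv-2023-0009.

\bibitem{IsS24} A.~Ishikawa and K.~Svadlenka. Homogenization of layered materials with rigid components in two-slip finite crystal plasticity. arXiv:2407.02912, 2024.

\bibitem{PiR71} A.~C. Pipkin and T.~G. Rogers. Plane deformations of incompressible fiber-reinforced materials. \emph{J. Appl. Mech.}, 38:634--640, 1971.

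\end{thebibliography}

\end{document}
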